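\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\Meet}{\bigwedge}
\newcommand{\0}{\hat0}
\newcommand{\1}{\hat1}
\newcommand{\ep}{\epsilon}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title[Pairwise joins and curvature]{Pairwise joins and the curvature of orthoscheme complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for nonpositive curvature of orthoscheme complexes that applies to non-modular lattices of every rank.
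Call a closure operator \emph{quadratic} if the closure of a join of three elements is the join of the closures of the three pairwise joins.
The closed elements of a quadratic closure operator on a modular semilattice of finite rank span a CAT(0) complex.
The identity operator gives Hirai's theorem, and with it Gromov's flag condition.
For closure systems the criterion has a converse: a finite lattice is CAT(0) under every weighting of its join-irreducible elements if and only if it is $2$-distributive.
New CAT(0) examples include lattices of convex subsets of posets and subalgebra lattices of two-step nilpotent algebras.

The motivating problem, the conjecture of Brady and McCammond on noncrossing partitions, is not settled here.
Noncrossing closure is quadratic, but it acts on the partition lattice, which is not modular.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

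The noncrossing partition lattice $\NC(W)$ of a finite Coxeter group owes much of its importance to Artin groups.
Because it is a lattice, its order complex folds up into a finite classifying space for the Artin group of~$W$ \cite{Bessis,BW}.
Reading~\cite{Reading} explained the lattice property geometrically, by realizing $\NC(W)$ as a family of intersections of shards inside the shard intersection order $(W,\preceq)$.
In this description, both lattices are closure systems.

Brady and McCammond~\cite{BM} raised the metric version of the problem.
They metrize the order complex of a graded poset so that a maximal chain of length $n$ becomes the Euclidean simplex $1\ge z_1\ge\cdots\ge z_n\ge0$.
The result is the \emph{orthoscheme complex}.
They conjectured that the orthoscheme complex of $\NC(S_n)$ is CAT(0), which would imply that braid groups are CAT(0).
Proofs have been published for $n\le7$ \cite{BM,HKS,Jeong}; see~\cite{DR} for a recent account.
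The analogous statement fails in type $D_4$~\cite{BM}.
Thus the lattice property alone does not give nonpositive curvature, although it suffices for an $\ell^\infty$ analog~\cite{Haettel}.

This leaves the question of which lattices and semilattices have CAT(0) orthoscheme complexes.
Haettel, Kielak and Schwer~\cite{HKS} proved the property for complemented modular lattices, and Chalopin, Chepoi, Hirai and Osajda~\cite{CCHO} for all modular lattices.
Semilattices with distributive principal ideals were treated in~\cite{CCHO,Tounai}.
The most general theorem known to us is due to Hirai~\cite{Hirai}, and covers all modular semilattices.
In each of these results, every interval is modular.
The purpose of this paper is to remove that restriction.

A \emph{closure operator} on a poset is an order-preserving map $\cl$ with $u\le\cl(u)=\cl(\cl(u))$.
A map $\mu$ between lattices or semilattices is \emph{quadratic} if
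\begin{equation}\label{quad}
\mu(a\join b\join c)=\mu(a\join b)\join\mu(a\join c)\join\mu(b\join c)
\end{equation}
whenever $a\join b\join c$ exists.
For a subset $L$ of a modular semilattice~$M$, let $K(L)$ be the subcomplex of the orthoscheme complex of $M$ spanned by~$L$, with its own length metric.
When covers in $L$ are covers in~$M$, this is the orthoscheme complex of~$L$.
Our main result is proved in Section~\ref{thick sec}.

\begin{theorem}\label{main}
Let $M$ be a modular semilattice of finite rank, and let $L$ be the set of closed elements of a quadratic closure operator on~$M$.
Then $K(L)$ is CAT(0).
\end{theorem}

The identity operator gives Hirai's theorem, which includes Gromov's flag condition for cube complexes.
Of the earlier curvature theorems, our proof uses only the one for modular lattices.
In general $K(L)$ is not convex in $K(M)$.

For closure systems, the hypothesis cannot be weakened.
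Given positive weights~$w$ on the join-irreducible elements of a finite lattice~$L$, let $K_w(L)$ be the order complex of $L$ metrized as follows: the squared length of an edge $u<u'$ is the total weight of the join-irreducible elements that are below $u'$ and not below~$u$.
The next result is a special case of Theorem~\ref{cara}.

\begin{theorem}\label{2dist}
A finite lattice $L$ has $K_w(L)$ CAT(0) for every $w$ if and only if $L$ is $2$-distributive, meaning that it satisfies the identity
\[u\meet(a\join b\join c)=(u\meet(a\join b))\join(u\meet(a\join c))\join(u\meet(b\join c)).\]
\end{theorem}

Here are some graded lattices, typically not modular, to which Theorem~\ref{main} applies with the original metric of Brady and McCammond.
The proof is in Section~\ref{sys sec}.

\begin{cor}\label{examples}
Each of the following lattices has a CAT(0) orthoscheme complex.
\begin{enumerate}
\item[(i)] The order-convex subsets of a finite poset, or the subtrees of a finite tree.
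\item[(ii)] The subalgebras of a finite-dimensional algebra $A$, over any field and not necessarily associative, with $(AA)A=A(AA)=0$.
\item[(iii)] The subgroups of a finite group of odd order and nilpotency class two.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{main} has two parts.
In a closure relation, an element can act as a premise or as a conclusion.
We first treat \emph{two-step} lattices, in which these roles are played by a quotient and by a subobject respectively (Sections~\ref{path sec}--\ref{floor sec}).
The tool is a lemma that carries an element along an entire geodesic.
We then reduce to this case by thickening $K(L)$, allowing each conclusion to lag behind its premises by a fixed amount.
Because closure is idempotent, the lag separates the two roles at every point.
The thickened complex is therefore locally CAT(0), hence CAT(0), and it converges to $K(L)$ as the lag tends to zero.

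We do not prove the conjecture of Brady and McCammond.
Section~\ref{nc sec} shows that $\NC(S_n)$ satisfies every hypothesis of Theorem~\ref{main} except modularity of~$M$.

\section{Filtrations of modular semilattices}\label{filt sec}

In this section, we set up a model for orthoscheme complexes and record the known results that we need.
All posets have chains of bounded length.
In particular, every nonempty subset of a meet-semilattice has a meet.
A \emph{modular semilattice} is a meet-semilattice whose principal ideals are modular lattices, and in which $a\join b\join c$ exists whenever the three pairwise joins exist.
Its principal filters are again modular semilattices.
We write $r$ for the rank function and $n$ for the largest rank.

A \emph{filtration} of a modular lattice $M$ is an order-reversing, left-continuous step function $x:\reals\to M$ with $x(h)=\1$ for $h\ll0$ and $x(h)=\0$ for $h\gg0$.
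We write $x(h+)$ for the limit from the right.
The \emph{heights} of $x$ are the numbers $z_i(x)=\max\set{h:r(x(h))\ge i}$, for $1\le i\le n$.
The filtrations with values in a given maximal chain $m_0<\cdots<m_n$ form a \emph{chamber}.
The height vector $z(x)$ identifies each chamber with the Euclidean cone $z_1\ge\cdots\ge z_n$.
The union of the chambers is $C(M)$.
For a subset $L$ containing $\0$ and $\1$, let $C(L)$ be the subcomplex of filtrations with values in~$L$.
Positive scalars act by scaling heights, and we put $|x|=|z(x)|$.

For a modular semilattice $M$, we define $C^+(M)$ in the same way, using functions $x:(0,\infty)\to M$ and dropping the condition involving~$\1$.
If no value of $x$ has rank $i$ or more, we put $z_i(x)=0$.
Thus chambers are cones $z_1\ge\cdots\ge z_k\ge0$.
The element $x(0+)$ is the \emph{support} of~$x$.
For $\0\in L\subseteq M$, the complex $K(L)$ is the part of $C^+(L)$ where all heights are at most~$1$.
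Replacing $z_i$ by $\min(z_i,1)$ is a $1$-Lipschitz retraction onto $K(L)$.
Hence $K(L)$ is CAT(0) whenever $C^+(L)$ is.

Every subcomplex carries its own length metric.
For any $s>0$, the hyperplanes $z_i\in s\mathbb Z$ and $z_i-z_j\in s\mathbb Z$ subdivide these spaces into simplicial complexes with finitely many shapes.
By \cite[Chapter~I.7]{BH}, their connected subcomplexes are complete geodesic spaces, and small balls are isometric to balls in tangent cones.
Moreover, geodesics are \emph{piecewise linear}: they are finite concatenations of affinely parametrized segments in chambers.
Our geodesics always have constant speed.

\begin{example}\label{wedge}
Place $1,2,3,4$ in order on a circle, and let $M$ be the Boolean lattice on the chords $a=13$, $b=24$ and $c=12$.
Every set of these chords except $\set{a,b}$ generates a noncrossing partition.
Let $L$ consist of the seven noncrossing sets.
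Then $C(M)=\reals^3$ and $C(L)=\set{z:z_c\ge\min(z_a,z_b)}$.
This is the product of a line with a plane sector of angle $4\pi/3$.
It is CAT(0), but its geodesics can bend where $z_a=z_b=z_c$.
\end{example}

Let $x\in C(M)$ have set of heights $H$, and put $M_h=[x(h+),x(h)]$.
Suppose that $\xi_h\in C(M_h)$, for $h\in H$, have all heights in a small interval $(-\ep,\ep)$.
Define $x+\xi$ to take the value $\xi_h(\tau)$ at $h+\tau$ for $|\tau|\le\ep$, and to agree with $x$ elsewhere.
This identifies the tangent cone at $x$ with $\prod_hC(M_h)=C(\prod_hM_h)$.
If $x\in C(L)$, then the tangent cone of $C(L)$ is $\prod_hC(L\cap M_h)$.
In $C^+(M)$, we let $H$ be the set of positive heights, and there is one more factor, $C^+(\set{u:u\ge x(0+)})$.

A piecewise linear path $\alpha$ has, at each interior time $t$, a backward and a forward tangent $\xi$ and~$\eta$.
They satisfy $\alpha_{t-\ep}=\alpha_t+\ep\xi$ and $\alpha_{t+\ep}=\alpha_t+\ep\eta$ for small $\ep>0$.
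The midpoint of a geodesic minimizes the sum of the squared distances to the endpoints.
Thus, if $\alpha$ is a geodesic, the components of $\xi$ and $\eta$ in any one factor of the tangent cone satisfy
\begin{equation}\label{mid}
|\xi|^2+|\eta|^2\le d(\xi,\zeta)^2+d(\zeta,\eta)^2\quad\text{for all $\zeta$ in that factor.}
\end{equation}

The next theorem is \cite[Theorem~7.2]{CCHO}, applied to the tangent cone of $K(M)$ at the midpoint of the edge from $\0$ to~$\1$.

\begin{theorem}\label{ccho}
If $M$ is a modular lattice of finite rank, then $C(M)$ is CAT(0).
\end{theorem}

Two chains in a modular lattice generate a distributive sublattice~\cite{Birkhoff}.
If both chains contain $\0$ and~$\1$, each element of that sublattice is a join of meets $u\meet u'$, and also a meet of joins $u\join u'$, with $u$ from one chain and $u'$ from the other.
The following consequence is standard (cf.\ \cite{CCHO,HKS}).

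\begin{lemma}\label{apart}
Let $M$ be a modular lattice and let $x,y\in C(M)$.
Choose a maximal chain $m_0<\cdots<m_n$ containing the values of~$x$, and put $\rho(u)=\set{i:u\meet m_i\not\le m_{i-1}}$.
Let $\rho(y)\in\reals^n$ be the vector with superlevel sets $\rho(y(h))$.
Then $d(x,y)=|z(x)-\rho(y)|$.
Furthermore, some geodesic from $x$ to $y$ takes its values in the sublattice generated by the values of $x$ and~$y$.
\end{lemma}
\begin{proof}
The map $\rho$ preserves order, and $|\rho(u)|=r(u)$ by modularity.
It therefore induces a map $C(M)\to\reals^n$ that is isometric on each chamber and sends $x$ to $z(x)$.
This gives $d(x,y)\ge|z(x)-\rho(y)|$.
On the distributive sublattice generated by the $m_i$ and the values of~$y$, the map $\rho$ is a lattice homomorphism, and it is injective because it preserves rank.
Each superlevel set of $(1-t)z(x)+t\rho(y)$ is a union of sets $\rho(x(g))\cap\rho(y(g'))$.
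Hence the segment from $z(x)$ to $\rho(y)$ lifts to a path of the same length with the stated values.
\end{proof}

Finally, we recall the link condition; see \cite[II.1.4, II.3.14, II.5.2, II.5.4]{BH}.

\begin{theorem}\label{link}
Let $X$ be the Euclidean cone over a piecewise spherical complex~$\Sigma$ with finitely many shapes.
If $X$ is CAT(0), then $\Sigma$ has no closed local geodesic of length less than $2\pi$.
If $X$ is not CAT(0), but its tangent cones at all points other than the apex are, then $\Sigma$ contains an isometrically embedded circle of length less than $2\pi$.
\end{theorem}

Let $\gamma$ be such a circle, of length~$\ell$ and parametrized by arc length, and fix~$\theta$.
The cones over the two semicircles starting at $\gamma(\theta)$ are isometrically embedded sectors of angle $\ell/2<\pi$.
Their chords are two geodesics $\alpha,\beta:[0,1]\to X$ from $\gamma(\theta)$ to $\gamma(\theta+\ell/2)$, which we call the \emph{chords at~$\theta$}.
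For small $\ep>0$, the points $\alpha_\ep$ and $\beta_\ep$ are positive multiples of $\gamma(\theta+\delta)$ and $\gamma(\theta-\delta)$ for a small $\delta>0$.

\section{Following an element along a path}\label{path sec}

In this section, we prove the main technical lemma.
It helps to picture a path in $C(M)$ by graphing its heights against time.
The lemma says that, when no strand of this picture bends downward, an element that starts out on or above a straight line can be adjusted so that it stays there.

Call a piecewise linear path $\alpha$ in $C(M)$ \emph{convex} if, for each interior time~$t$ and all real $h$ and~$c$,
\begin{equation}\label{convex}
\alpha_t(h)=\alpha_{t-\ep}\bigl((h-c\ep)+\bigr)\join\alpha_{t+\ep}(h+c\ep)
\end{equation}
for all small $\ep>0$.
In $C^+(M)$ we require this for $h>0$.
In terms of the tangents, the right side is $\xi_h((-c)+)\join\eta_h(c)$.
Increasing $c$ slightly turns it into $\xi_h(-c)\join\eta_h(c+)$, so the reverse of a convex path is convex.

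\begin{lemma}\label{section}
Let $\alpha:[t_0,t_1]\to C(M)$ be a convex path, let $\lambda$ be an affine function, and let
\[V=\Meet_{t_0<t\le t_1}\alpha_t(\lambda(t)).\]
Then $V\join\alpha_{t_0}(\lambda(t_0)+)=\alpha_t(\lambda(t))$ for all $t>t_0$ close enough to~$t_0$.
The same holds in $C^+(M)$, for a modular semilattice~$M$, provided that $\lambda>0$ on $(t_0,t_1]$.
\end{lemma}
\begin{proof}
Write $p=\alpha_{t_0}(\lambda(t_0)+)$, and let $E$ be the common value of $\alpha_t(\lambda(t))$ for $t$ just after~$t_0$.
Both $V$ and $p$ are below~$E$.
We argue by induction on the number of segments of~$\alpha$, for all convex paths and all~$\lambda$ at once.

Suppose $\alpha$ is one segment, in the chamber of a chain $(m_i)$, and let $E=m_j$.
If $j=0$ or $z_j(\alpha_{t_0})>\lambda(t_0)$, then $E=p$.
Otherwise, the affine function $z_j(\alpha_t)-\lambda(t)$ vanishes at $t_0$ and is nonnegative just afterwards.
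It is then nonnegative throughout, so $V=E$.

Now let the last segment begin at $t'>t_0$.
Put $Q=\alpha_{t'}(\lambda(t'))$ and
\[V_1=\Meet_{t_0<t\le t'}\alpha_t(\lambda(t)),\qquad
U=\Meet_{t'<t\le t_1}\alpha_t(\lambda(t)),\qquad
P=\Meet_{t_0\le t<t'}\alpha_t(\lambda(t)+).\]
We have $V=V_1\meet U$ and $P\le p$.
Since $\alpha_t(\lambda(t))\le Q$ for $t$ near~$t'$, we also have $U\le Q$ and $P\le V_1\le Q$.

We claim that $Q=U\join P$.
It suffices to prove that $\alpha_{t'}(h)\le U\join P$ for each height $h\ge\lambda(t')$ of $\alpha_{t'}$.
Going down through these heights, we may assume that $\alpha_{t'}(h+)\le U\join P$.
Let $c$ be the slope of~$\lambda$, and write \eqref{convex} at time $t'$ as $\alpha_{t'}(h)=A\join B$.

The line of slope $c$ through $(t',h)$ lies weakly above~$\lambda$.
The one-segment case, applied to this line on $[t',t_1]$, gives $B\le U\join\alpha_{t'}(h+)$.
Next, choose $c'<c$ so close to $c$ that $A=\alpha_{t'-\ep}(h-c'\ep)$ for small~$\ep$.
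The line of slope $c'$ through $(t',h)$ lies strictly above $\lambda$ on $[t_0,t')$.
The inductive hypothesis, applied to this line and to the reverse of $\alpha|_{[t_0,t']}$, gives $A\le P\join\alpha_{t'}(h+)$.
The claim follows.

The modular law in $[\0,Q]$ now yields
\[V_1=V_1\meet(U\join P)=(V_1\meet U)\join P=V\join P.\]
Therefore $V\join p=V_1\join p$, which equals $E$ by induction.
In the semilattice case, every line used above is positive where it is evaluated, and all joins are taken below $Q$ or~$E$.
\end{proof}

\section{Two-step lattices}\label{two sec}

In this section, we prove the curvature theorem for lattices in which premises and conclusions are separate.

A \emph{two-step structure} on a modular lattice $M$ is an element $Z$ together with a quadratic map $\mu:M\to[\0,Z]$ such that
\[\mu(\0)=\0\qquad\text{and}\qquad\mu(u\join Z)=\mu(u)\ \text{ for all $u$.}\]
Taking $c=a$ in \eqref{quad} shows that $\mu$ preserves order.
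The associated \emph{two-step lattice} is $L=\set{u\in M:\mu(u)\le u}$.
It contains $\0$ and $\1$ and is closed under meets.
For $p\le q$ in $L$, the set $L\cap[p,q]$ is again a two-step lattice, for the element $(Z\join p)\meet q$ and the map $u\mapsto\mu(u)\join p$.

\begin{example}
The lattice of Example~\ref{wedge} is two-step, with $Z=\set{c}$ and with $\mu(u)=Z$ exactly when $a,b\in u$.
For a non-distributive example, let $M$ be the lattice of subspaces of a two-step nilpotent Lie algebra, let $Z$ be the center, and let $\mu(U)=[U,U]$.
\end{example}

\begin{theorem}\label{twostep}
If $L$ is a two-step lattice, then $C(L)$ is CAT(0).
\end{theorem}

We begin by determining how a geodesic of $C(L)$ can bend.

\begin{lemma}\label{balance}
Suppose $\xi,\eta\in C(L)$ satisfy \eqref{mid} for all $\zeta\in C(L)$.
Then, for every real~$c$,
\[\xi((-c)+)\meet\eta(c)\meet Z=\0\qquad\text{and}\qquad\xi((-c)+)\join\eta(c)\join Z=\1.\]
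\end{lemma}
\begin{proof}
Taking all heights of $\zeta$ equal to $\pm\ep$ shows that the heights of $\xi$ and $\eta$ together sum to zero.

Let $G\in M$ be comparable to~$Z$.
The sublattice generated by $G$ and a chain of~$L$ from $\0$ to $\1$ consists of the elements $v=u\join(u'\meet G)$, with $u\le u'$ in the chain.
These elements lie in~$L$.
Indeed, if $G\le Z$ then $\mu(v)=\mu(u)\le v$, and if $G\ge Z$ then $\mu(v)\le\mu(u')\le u'\meet Z\le v$.

Let $\zeta$ take the value $\1$ for $h\le0$, the value $G$ on $(0,\ep]$, and the value $\0$ afterwards.
By Lemma~\ref{apart}, the distance in $C(L)$ satisfies
\[d(\xi,\zeta)^2=|\xi|^2-2\ep\deg_\xi G+\ep^2r(G),\qquad\text{where }\deg_\xi G=\sum_{i\in\rho(G)}z_i(\xi)\]
and $\rho$ comes from a maximal chain through the values of~$\xi$.
The same holds for~$\eta$.
Thus \eqref{mid} gives $\deg_\xi G+\deg_\eta G\le0$.

Take $G=\xi((-c)+)\meet\eta(c)\meet Z$.
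Every term of $\deg_\xi G$ exceeds $-c$, and every term of $\deg_\eta G$ is at least~$c$.
Each sum has $r(G)$ terms, so $G=\0$.
Now take $G=\xi((-c)+)\join\eta(c)\join Z$.
Every height omitted from $\deg_\xi G$ is at most $-c$, and every height omitted from $\deg_\eta G$ is less than~$c$.
The omitted heights have nonnegative total, so $G=\1$.
\end{proof}

\begin{lemma}\label{geodesic}
Let $\alpha:[0,1]\to C(L)$ be a geodesic.
\begin{enumerate}
\item[(i)] The formula $\bar\alpha_t(h)=\alpha_t(h)\join Z$ defines a convex path in $C([Z,\1])$.
\item[(ii)] Let $e\le Z$ and let $\lambda$ be affine.
If $e\le\alpha_t(\lambda(t))$ for $t=0$ and $t=1$, then this holds for all~$t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an interior time $t$ and real numbers $h$ and~$c$.
Let $p=\alpha_t(h+)$ and $q=\alpha_t(h)$, and let $A$ and $B$ be the two terms on the right side of \eqref{convex}.
Lemma~\ref{balance}, applied to the two-step lattice $L\cap[p,q]$, gives
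\[A\meet B\meet Z\le p\qquad\text{and}\qquad q\le A\join B\join Z.\]
The second relation proves~(i).

For (ii), assume $e\ne\0$ and put $\phi(t)=\max\set{h:e\le\alpha_t(h)}$.
On a segment in the chamber of $(m_i)$, we have $\phi(t)=z_i(\alpha_t)$, where $i$ is least with $e\le m_i$.
Thus $\phi$ is continuous and piecewise linear.
Suppose that its slope increases at~$t$.
Take $h=\phi(t)$, and let $c$ be the slope to the right of~$t$.
Then $e\le A\meet B\meet Z\le\alpha_t(h+)$, which contradicts the choice of~$h$.
Hence $\phi$ is concave, and (ii) follows.
\end{proof}

The next proposition is the only place in this section where we use the identity \eqref{quad} in an essential way.

\begin{proposition}\label{gate}
Let $\alpha,\beta:[0,1]\to C(L)$ be geodesics from $x$ to~$y$.
For small $\ep>0$, the values of $\alpha_\ep$ and $\beta_\ep$ generate a sublattice of $M$ that is contained in~$L$.
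\end{proposition}
\begin{proof}
Since $L$ is closed under meets, we need only show that $A\join B\in L$ when $A$ is a value of $\alpha_\ep$ and $B$ is a value of~$\beta_\ep$.
Both chains refine the chain of~$x$.
Therefore, either $A$ and $B$ are comparable, or both lie in one interval $[x(h+),x(h)]$.
In the latter case, there are slopes $a$ and $b$ such that $A=\alpha_t(h+at)$ and $B=\beta_t(h+bt)$ for all small $t>0$.
By symmetry, we assume $a\le b$.
Put $p=x(h+)$ and
\[\tilde A=\Meet_{0<t\le1}\bar\alpha_t(h+at),\qquad\tilde B=\Meet_{0<t\le1}\bar\beta_t(h+bt).\]
Lemmas~\ref{section} and~\ref{geodesic}(i) give $\tilde A\join p=A\join Z$ and $\tilde B\join p=B\join Z$.
Since $\mu$ is quadratic,
\[\mu(A\join B)=\mu(\tilde A\join\tilde B\join p)=e\join\mu(A)\join\mu(B),\qquad\text{where }e=\mu(\tilde A\join\tilde B).\]
The element $\tilde A\join\tilde B$ is below $x(h)\join Z$.
Taking $t=1$ and using $a\le b$, we see that it is also below $y(h+a)\join Z$.
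As $x(h)$ and $y(h+a)$ lie in~$L$, it follows that $e\le x(h)$ and $e\le y(h+a)$.
Lemma~\ref{geodesic}(ii) now gives $e\le\alpha_t(h+at)$ for all~$t$, so $e\le A$.
Thus $\mu(A\join B)\le A\join B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twostep}]
We use induction on the rank of~$M$.
We have $C(L)=\reals\times X$, where $X$ consists of the filtrations whose heights sum to zero.
A nonzero point of~$X$ has at least two distinct heights.
The tangent cone of $C(L)$ at such a point is therefore a product of cones of two-step lattices in modular lattices of smaller rank, and is CAT(0).

If $X$ is not CAT(0), then Theorem~\ref{link} provides a circle $\gamma$ of length less than $2\pi$ in its link.
Apply Proposition~\ref{gate} to the chords at an arbitrary~$\theta$.
By Lemma~\ref{apart}, for small $\delta$ the distance from $\gamma(\theta-\delta)$ to $\gamma(\theta+\delta)$ is the same in $C(M)$ as in $C(L)$.
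Thus $\gamma$ is a closed local geodesic in the link of $C(M)$.
This contradicts Theorems~\ref{ccho} and~\ref{link}.
\end{proof}

\section{Two-step lattices over a floor}\label{floor sec}

In a semilattice, heights cannot go below zero, and the tangent cones that we will meet have one extra factor.
In this section, we extend Theorem~\ref{twostep} to allow for it.

Let $N$ be a modular lattice and let $F$ be a modular semilattice.
Let $Z=(Z',Z'')\in N\times F$, and assume that $u\join Z''$ exists for every $u\in F$.
Let $\mu=(\mu',\mu''):N\to[\0,Z]$ be quadratic, with $\mu(\0)=\0$ and $\mu(u\join Z')=\mu(u)$.
The associated \emph{floored cone} $X$ consists of the pairs $(x',x'')\in C(N)\times C^+(F)$ such that
\[\mu'(x'(h))\le x'(h)\ \text{ for all $h$},\qquad\mu''(x'(h))\le x''(h)\ \text{ for all $h>0$}.\]

\begin{theorem}\label{floor}
Every floored cone is CAT(0).
\end{theorem}
\begin{proof}
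For $S\ge Z''$ in $F$, let $X_S$ be the part of $X$ where $x''(0+)\le S$.
The pair $(Z,\mu)$ is a two-step structure on the modular lattice $N\times[\0,S]$, with $\mu$ ignoring the second component.
Call its two-step lattice~$L_S$.
Setting $x''(h)=S$ for $h\le0$ embeds $X_S$ in $C(L_S)$.
Raising the negative heights of the second component to zero is a $1$-Lipschitz retraction onto~$X_S$.
Hence $X_S$ is CAT(0), by Theorem~\ref{twostep}.

We now use induction on the sum of the ranks of $N$ and~$F$.
The tangent cone at a point $x\in X$ has one factor for each nonzero height~$h$, which is the cone of a two-step lattice.
For $h>0$ this lattice lies in the interval $[x(h+),x(h)]$ of $N\times F$, and for $h<0$ it lies in $[x'(h+),x'(h)]$.
The remaining factor is the floored cone of the lattice $[x'(0+),x'(0)]$ and the semilattice $\set{u\ge x''(0+)}$, with the map $u\mapsto\mu(u)\join x(0+)$.
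If $x\ne0$, it has smaller total rank.
So if $X$ is not CAT(0), Theorem~\ref{link} provides a circle $\gamma$ of length less than $2\pi$ in its link.

We first show that, near any~$\theta$, the circle lies in some~$X_S$.
Let $\alpha$ and $\beta$ be the chords at $\theta$, running from $x$ to~$y$.
Let $A$ and $B$ be the supports of $\alpha''_\ep$ and $\beta''_\ep$ for small~$\ep$, and let $p=x''(0+)\join Z''$.
Lemma~\ref{balance} applies to the factors at positive heights.
As in Lemma~\ref{geodesic}(i), it shows that $\alpha''\join Z''$ and $\beta''\join Z''$ are convex paths.
Apply Lemma~\ref{section} to them, along the line $\lambda(t)=ct$ with $c>0$ small.
We obtain elements $\tilde A,\tilde B\le y''(0+)\join Z''$ such that
\[\tilde A\join p=A\join Z''\qquad\text{and}\qquad\tilde B\join p=B\join Z''.\]
Thus $\tilde A$, $\tilde B$ and $p$ have pairwise joins.
Since $F$ is a modular semilattice, they have a join~$S$, and $\gamma$ lies in $X_S$ near~$\theta$.

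For $x\in X$, let $f(x)\ge0$ be the sum of the heights of~$x''$.
Choose $\theta$ to minimize $f(\gamma(\theta))$, and take $S$ as above.
For small $t$, the path $\kappa_t=\sqrt{1+t^2}\,\gamma(\theta+\arctan t)$ is a geodesic of $X$ that lies in~$X_S$.
Regard the second component of a point of $X_S$ as having $r(S)$ heights.
Raising all of them by the same amount preserves~$X_S$.
Raise those of $\kappa_0$ by $\delta\geq0$, and join the resulting point to $\kappa_t$ and to $\kappa_{-t}$ by segments.
The sum of the squared lengths is least at $\delta=0$.
Its derivative there is $2(2f(\kappa_0)-f(\kappa_t)-f(\kappa_{-t}))$.
Therefore
\[2f(\kappa_0)\ge f(\kappa_t)+f(\kappa_{-t})\ge2\sqrt{1+t^2}\,f(\kappa_0).\]
It follows that $f\circ\gamma$ vanishes at and near each of its minima, and hence everywhere.
Then $\gamma$ is a closed local geodesic in the link of the CAT(0) cone $X_{Z''}$, contradicting Theorem~\ref{link}.
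\end{proof}

\begin{remark}
When $N$ is trivial and $Z''=\0$, Theorem~\ref{floor} is Hirai's theorem.
The proof in~\cite{Hirai} establishes uniqueness of geodesics by extending Owen's formula for geodesics in tree space.
The proof here uses the link condition and does not describe the geodesics.
Both proofs show that what appears along a geodesic is controlled by its endpoints; here that is the role of Lemma~\ref{section}.
\end{remark}

\section{Thickening the complex of closed elements}\label{thick sec}

In this section, we prove Theorem~\ref{main}.
Let $\cl$ be a quadratic closure operator on a modular semilattice~$M$, with closed elements~$L$.
Passing to the principal filter of $\cl(\0)$, we assume that $\0$ is closed.
For $s\ge0$, define
\[Y_s=\set{x\in C^+(M):\cl(x(h+s))\le x(h)\text{ for all }h>0},\]
and let $d_s$ be its length metric.
Then $Y_0=C^+(L)$.

Consider the chamber of a maximal chain $(m_i)$.
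The top of this chain is closed, so for each $i\geq1$ there is a least $j(i)$ with $\cl(m_i)\le m_{j(i)}$.
Within the chamber, $Y_s$ is defined by the inequalities $z_{j(i)}\ge z_i-s$.
For $s>0$, it follows that $Y_s$ is a subcomplex of the subdivision described in Section~\ref{filt sec}.
Furthermore, $Y_s$ contains $Y_0$, and scaling contracts it to the origin.

\begin{example}
Let $L$ be the lattice of intervals in $\set{1,\ldots,n}$, inside the Boolean lattice.
Then $Y_0$ is the space of nonnegative unimodal sequences, and $Y_s$ is defined by $z_j\ge\min(z_i,z_k)-s$ for $i<j<k$.
In $Y_0$, one coordinate can be a conclusion and a premise at the same height.
In $Y_s$, suppose $z_j$ is a conclusion of premises at height $z_j+s$.
Anything that $j$ helps to force at height $z_j-s$ is then already forced by the higher premises in place of~$j$.
\end{example}

\begin{proposition}\label{thick}
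For $s>0$, every tangent cone of $Y_s$ is a floored cone.
Consequently, $Y_s$ is CAT(0).
\end{proposition}
\begin{proof}
Let $x\in Y_s$ have set of positive heights~$H$.
Put $M_h=[x(h+),x(h)]$, and let $N=\prod_{h\in H}M_h$ and $F=\set{u:u\ge x(0+)}$.
A point near $x$ has the form $y=x+\xi$, with $\xi\in C(N)\times C^+(F)$.
We denote the component in $C^+(F)$ by~$\xi_0$.

We examine the condition $\cl(y(g+s))\le y(g)$.
If $g$ is not near $H\cup\set0$ and $g+s$ is not near~$H$, it is a condition on~$x$.
If $g$ is near $h\in H\cup\set0$ and $h+s\notin H$, it holds because
\[\cl(y(g+s))=\cl(x((h+s)+))\le x(h+)\le y(g).\]
If $g+s$ is near $h\in H$ and $h-s\notin H\cup\set0$, it holds because
\[\cl(y(g+s))\le\cl(x(h))\le x(h-s)=y(g).\]
What remains is one condition for each $h\in H\cup\set0$ with $h+s\in H$, namely
\begin{equation}\label{local}
\cl(\xi_{h+s}(\tau))\le\xi_h(\tau).
\end{equation}
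This is required for all $\tau$ when $h>0$, and for $\tau>0$ when $h=0$.

Define $\mu:N\to N\times F$ by giving its component at each $h\in H\cup\set0$:
\[\mu(u)_h=\begin{cases}\cl(u_{h+s})\join x(h+)&\text{if }h+s\in H,\\x(h+)&\text{otherwise.}\end{cases}\]
The join exists because both terms are below $\cl(x(h+))$.
For $h>0$ it lies in $M_h$, because $\cl(x(h+s))\le x(h)$.
The map $\mu$ is quadratic because $\cl$ is.
It preserves the bottom element because $\cl(x((h+s)+))\le x(h+)$.

Let $Z=(Z',Z'')$ be the image of the top of~$N$.
Since $s>0$, we have $x(h+s)\le x(h+)$, so $Z_h\le\cl(x(h+))$ for each~$h$.
Thus, for any $v\ge x(h+)$, the join $v\join Z_h$ exists and satisfies
\[v\le v\join Z_h\le\cl(v).\]
For $h=0$, this shows that $Z''$ has a join with every element of~$F$.
For $h>0$, idempotence gives $\cl(v\join Z_h)=\cl(v)$, and therefore $\mu(u\join Z')=\mu(u)$.

The conditions \eqref{local} are precisely those defining the floored cone of $(Z,\mu)$.
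By Theorem~\ref{floor}, $Y_s$ is locally CAT(0).
It is complete and contractible, so it is CAT(0) by the Cartan--Hadamard theorem \cite[II.4.1]{BH}.
\end{proof}

\begin{proposition}\label{limit}
For $x,y\in Y_0$, we have $d_s(x,y)\to d_0(x,y)$ as $s\to0$.
\end{proposition}
\begin{proof}
As $s$ decreases, $d_s(x,y)$ increases to a limit $\ell\le d_0(x,y)$.
Let $\alpha^s:[0,1]\to Y_s$ be the geodesic from $x$ to~$y$.
Along some sequence $s\to0$, the height vectors $z(\alpha^s_t)$ converge uniformly to an $\ell$-Lipschitz function $z(t)$.
We put $z_{n+1}=0$.

Define $R:C^+(M)\to Y_0$ by $(Ru)(h)=\cl(u(h))$.
This map fixes~$Y_0$.
On a chamber, each height of $Ru$ is either zero or a fixed one of the heights of~$u$.
Hence $R$ multiplies lengths by at most $\sqrt n$.

Say that $i$ is a \emph{gap} at $t$ if $z_i(t)>z_{i+1}(t)$.
Call $[t,t']$ \emph{good} if $t$ and $t'$ have the same gaps and these remain gaps throughout $[t,t']$.
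There are finitely many possible sets of gaps, and a subset of $\reals$ has only countably many points that are isolated from the right.
Hence all but countably many $t$ begin arbitrarily short good intervals.
Given $\delta>0$, the Vitali covering theorem provides finitely many disjoint good intervals of total length greater than $1-\delta$.

Fix one of them, $[t,t']$, and let $i$ be a gap at~$t$.
For small~$s$, the heights of $\alpha^s$ satisfy $z_i-z_{i+1}>s$ throughout $[t,t']$.
Thus $\alpha^s$ has a value of rank $i$ that is constant on $[t,t']$, and this value is closed by the definition of~$Y_s$.
These values span a cell of~$Y_0$.
It contains points $u$ and $u'$ with height vectors $z(t)$ and~$z(t')$.
The point $u$ shares a chamber with $\alpha^s_t$, and their distance tends to zero; the same is true of $u'$ and $\alpha^s_{t'}$.
Applying~$R$, we obtain
\[d_0(R\alpha^s_t,R\alpha^s_{t'})\le|z(t)-z(t')|+o(1)\le\ell(t'-t)+o(1).\]
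Over the complementary intervals, $R\alpha^s$ has total length at most $\sqrt n\,\ell\delta$.
Summing and letting $s\to0$ gives $d_0(x,y)\le\ell+\sqrt n\,\ell\delta$.
Since $\delta$ is arbitrary, $d_0(x,y)=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $Y_0=C^+(L)$ is complete and geodesic.
By Propositions~\ref{thick} and~\ref{limit}, the distances among any four of its points are limits of distances in CAT(0) spaces.
Hence it is CAT(0) by \cite[II.3.9]{BH}, and so is $K(L)$.
\end{proof}

\section{Closure systems}\label{sys sec}

In this section, we prove Theorem~\ref{2dist} and Corollary~\ref{examples}.

Let $\cl$ be a closure operator on the subsets of a finite set~$E$, with $\cl(\emptyset)=\emptyset$, and let $L$ be the lattice of closed sets.
The \emph{Carath\'eodory number} of $\cl$ is at most two if each element of $\cl(S)$ lies in the closure of at most two elements of~$S$, for every~$S$.
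For weights $w:E\to(0,\infty)$, let $K_w(L)$ be the set of $z\in[0,1]^E$ whose superlevel sets are all closed.
We give it the length metric induced by $\sum_ew_e\,dz_e^2$.

\begin{theorem}\label{cara}
The complex $K_w(L)$ is CAT(0) for every $w$ if and only if the Carath\'eodory number is at most two.
\end{theorem}
\begin{proof}
If the Carath\'eodory number is at most two, then $\cl$ is quadratic.
For integer weights, replace each $e$ by $w_e$ copies, and define the closure of a set of copies to be the preimage of the closure of its image.
This operator is again quadratic, and its complex of closed sets is $K_w(L)$.
So Theorem~\ref{main} applies.
Rational weights follow by scaling, and real weights by taking limits.

Conversely, suppose $S$ is minimal with $e\in\cl(S)$ and that $|S|\ge3$.
Then $e\notin S$, and no element of $S$ is in the closure of the others.
Choose $T\subseteq S$ with $|T|=3$, and let $S'=S\setminus T$.
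Let $D=\set{p\in[0,1]^T:\min p=0}$.
This space consists of three squares around a vertex, so it is not CAT(0).

For $p\in D$, let $\sigma(p)$ be the point of $K_w(L)$ whose superlevel set at $h\in(0,1]$ is $\cl(S'\cup\set{t:p_t\ge h})$.
Its coordinates are $p$ on~$T$, they are $1$ on~$S'$, and its coordinate at $e$ is~$0$.
Every coordinate is a $1$-Lipschitz function of~$p$.
Use the weights $1$ on~$T$, $1/\ep$ on $S'\cup\set e$, and $\ep$ elsewhere.
Then
\[d(\sigma(p),\sigma(q))\le\sqrt{1+\ep|E|}\;d_D(p,q).\]
Along a geodesic from $\sigma(p)$ to $\sigma(q)$, the coordinates in $S'\cup\set e$ therefore vary by $O(\sqrt\ep)$.
Since $z_e\ge\min_{v\in S}z_v$ everywhere, we have $\min_{t\in T}z_t=O(\sqrt\ep)$ along this geodesic.
As $\ep\to0$, a subsequence of the projections to $[0,1]^T$ converges to a path in~$D$.
By lower semicontinuity of length, $d(\sigma(p),\sigma(q))\to d_D(p,q)$.
If all the spaces $K_w(L)$ were CAT(0), then $D$ would be CAT(0) by \cite[II.3.9]{BH}.
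\end{proof}

\begin{proof}[Proof of Theorem~\ref{2dist}]
Let $E$ be the set of join-irreducible elements of~$L$, and let $\cl(S)$ consist of those below $\bigvee S$.
The two definitions of $K_w(L)$ agree.
It remains to see that $L$ is $2$-distributive exactly when the Carath\'eodory number is at most two.
This is known (see~\cite{Libkin}), and the argument is short.

If the Carath\'eodory number is at most two, then each join-irreducible element below the left side of the identity is below one of the three terms on the right.
Conversely, suppose the identity holds and $e\in\cl(S)$ with $|S|\ge3$.
Split $S$ into three nonempty parts with joins $a$, $b$ and~$c$, and take $u=e$.
Since $e$ is join-irreducible, it equals one of the three terms.
Thus $S$ is not minimal.
\end{proof}

\begin{remark}
It is not enough for the closure to be \emph{generated} by implications with two premises.
For instance, let $a,b$ imply $d$, and let $c,d$ imply~$e$.
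Then $\set{a,b,c}$ is minimal with $e$ in its closure, so some weights give a space that is not CAT(0).
Each single implication removes a wedge, as in Example~\ref{wedge}.
Such a complement is two-convex, and two-convexity characterizes nonpositive curvature for smooth Euclidean domains \cite{ABB,AKP}.
This fact suggested Theorem~\ref{main}.
The present example shows why a condition on the interaction of the wedges is needed.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{examples}]
In each case we exhibit a quadratic closure operator and check that covers among closed elements are covers in~$M$.

For (i), $M$ is Boolean.
The hull of a set is the union of the intervals, or paths, between pairs of its elements, so the Carath\'eodory number is at most two.
If $U\subsetneq U'$ are closed, then some maximal or minimal element of~$U'$, or some leaf of~$U'$, lies outside~$U$.
Deleting it from $U'$ leaves a closed set.

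For (ii), $M$ is the lattice of subspaces and $\cl(U)=U+UU$.
This operator is quadratic because multiplication is bilinear.
Let $U\subsetneq U'$ be subalgebras.
If $U'U'\subseteq U$, then every subspace between them is a subalgebra.
Otherwise, adjoining to $U$ any vector of $U'U'\setminus U$ gives a subalgebra.

For (iii), the correspondence of Baer~\cite{Baer} makes the group into a two-step nilpotent Lie ring whose subrings are exactly the subgroups.
Take $M$ to be the lattice of additive subgroups, with $\cl(U)=U+[U,U]$.
Maximal subgroups of a finite nilpotent group have prime index, so covers are preserved.
\end{proof}

\section{Noncrossing partition lattices}\label{nc sec}

In this section, we compare our hypotheses with the lattices that motivated them.
Let $\Pi_n$ be the lattice of partitions of $n$ points on a circle.
For $\pi\in\Pi_n$, let $\cl(\pi)$ be the finest noncrossing partition above~$\pi$.
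The closed elements form $\NC(S_n)$, and both lattices have the same rank function.

\begin{proposition}\label{nc quad}
Noncrossing closure is a quadratic closure operator on~$\Pi_n$.
\end{proposition}
\begin{proof}
Given three partitions, draw every chord whose endpoints share a block in one of them.
The connected components of the drawing determine a noncrossing partition~$\pi$ above all three.
Two chords that meet come from at most two of the three partitions, so their endpoints lie in one block of the corresponding pairwise closure.
Hence $\pi$ is below the join of the three pairwise closures.
That join is below the closure of the triple join, which is below~$\pi$.
\end{proof}

Thus the conjecture of Brady and McCammond is the conclusion of Theorem~\ref{main} for $M=\Pi_n$ and this operator.
Our proof does not reach it, because Lemmas~\ref{apart} and~\ref{section} need the modular law.
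No other choice of $M$ helps.
On a meet-closed subset of a modular semilattice, the rank function is supermodular.
But in $\NC(S_4)$ the elements $12|34$ and $14|23$ have rank $2$, while their meet and join have ranks $0$ and~$3$.

One can instead metrize $\NC(W)$ or $(W,\preceq)$ by assigning weights to shards, which are the atoms of these atomic lattices~\cite{Reading}.
Theorem~\ref{2dist} determines when the weights are unconstrained.

\begin{proposition}
For a finite Coxeter group~$W$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K_w(W,\preceq)$ is CAT(0) for all~$w$.
\item[(ii)] $K_w(\NC(W))$ is CAT(0) for all~$w$.
\item[(iii)] Every irreducible component of $W$ has rank at most two.
\end{enumerate}
\end{proposition}
\begin{proof}
Lattices of rank at most two are $2$-distributive, and identities pass to products and sublattices.
The shard intersection order is the product of the orders for the components of~$W$, and $\NC(W)$ is a sublattice of it \cite[Sections~5 and~8]{Reading}.
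Thus (iii) implies (i), and (i) implies~(ii).

If (iii) fails, then some reflection lies in no standard parabolic subgroup of rank two.
Its hyperplane contains a shard belonging to $\NC(W)$ \cite[Section~8]{Reading}.
This shard contains the intersection of all the simple hyperplanes, which are atoms of $\NC(W)$, but it does not contain the intersection of any two of them.
So the Carath\'eodory number exceeds two, and (ii) fails.
\end{proof}

\end{document}
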